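\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cond}{Condition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\var}{\mathrm{Var}}

\title{\bf Optimal Goodness-of-Fit within the block-model family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The broadest member of the block-model family is the DCMM. When can it be replaced by one of the simpler members, SBM, DCBM or MMSBM? We determine the statistical limits of this question for sparse networks with $n$ nodes, $K$ communities and average degree of order $d$. We allow $d$ to be bounded, in which case the communities cannot be estimated consistently.

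We propose GoF-STAR, a Goodness-of-Fit (GoF) metric built from self-normalized star counts. For each of the three simpler models its limiting null is $N(0,1)$. It detects a lack of fit of mean square size $\eps^2$ once $\eps^2\gg1/(d\sqrt n)$, and no test can improve this rate. The existing cycle count metric has a diverging signal only when $\eps^2\gg d^{-3/4}$ in its benchmark examples. The only signal strength we require is the Kesten--Stigum condition, and this is sharp: below it, a two-community DCMM and a matching DCBM have asymptotically the same distribution.

We also find the price of the replacement. To pass every GoF test on data from a DCMM, an SBM needs order $R^K$ communities and a DCBM needs order $R^{K-1}$, and these numbers suffice. Here $R\asymp\log n/\log\log n$ for bounded $d$, and $R=\sqrt{d\log n}$ for $d\geq\log n$.
\end{abstract}

\tableofcontents

\section{Introduction}

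Degree heterogeneity and mixed membership are the two features that separate the popular block models from one another. Each feature adds order $n$ parameters, so one would like the data to say whether it is needed. Jin, Ke, Tang and Wang \cite{JKTW} formulated this as a Goodness-of-Fit (GoF) problem. They asked for a metric that has a parameter-free limiting null, has optimal power, and adapts to sparsity. Half of their twelve benchmark networks have average degree below $9$, so the very sparse case matters. We give a metric with all three properties for deciding whether a simpler block model can replace the broadest one.

\subsection{The block-model family and its geometry}

Let $A$ be the adjacency matrix of an undirected network without self-edges. Given a matrix $\Omega\in[0,1]^{n\times n}$, the entries $A_{ij}$, $i<j$, are independent Bernoulli variables with means $\Omega(i,j)$. In the Degree-Corrected Mixed-Membership model (DCMM) \cite{JKL}, node $i$ has a degree parameter $\theta_i>0$ and a weight vector $\pi_i\in\R^K$. For a symmetric non-negative $K\times K$ matrix $P$ and a sparsity parameter $d$,
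\begin{equation}\label{model}
\Omega(i,j)=\frac dn\,z_i'Pz_j,\qquad z_i=\theta_i\pi_i .
\end{equation}
A node is pure if $\pi_i$ is a standard basis vector. The Degree-Corrected Block Model (DCBM) \cite{KN} has only pure nodes. The Mixed-Membership Stochastic Block Model (MMSBM) \cite{ABFX} has equal $\theta_i$. The Stochastic Block Model (SBM) has both restrictions. We never estimate the parameters, so we impose no identifiability constraints.

Each restriction confines the positions $z_i$ to a simple set.

\begin{definition}
A configuration for SBM is a list of $K$ points of $\R^K$. A configuration for DCBM is a list of $K$ lines through the origin. A configuration for MMSBM is a single affine hyperplane. For $*\in\{\mathrm{SBM},\mathrm{DCBM},\mathrm{MMSBM}\}$ and $z$ with law $\nu$, the lack of fit is
\[
\eps_*^2(\nu)=\inf\ \E\,\min_k\dist^2(z,E_k),
\]
where the infimum is over all configurations $(E_k)$ for $*$.
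\end{definition}

Thus $\eps_{\rm DCBM}$ measures mixed membership, $\eps_{\rm MMSBM}$ measures degree heterogeneity, and $\eps_{\rm SBM}$ responds to both. All four models have rank at most $K$, so a rank test cannot separate them.

\subsection{GoF within the family: review and our contribution}

The metrics of \cite{JKTW} count signed triangles in the residual of a fitted model. They have an $N(0,1)$ limiting null when $\lambda_K^2/\lambda_1\gg\log n$, where $\lambda_k$ is the $k$th eigenvalue of $\Omega$ in magnitude. Their optimality theorem concerns a misspecified $K$. For degree heterogeneity and mixed membership, the signal-to-noise ratio in their examples \cite[Lemmas 3.4--3.5]{JKTW} has order $d^{3/2}\eps^4$ when $P$ is fixed. It diverges only if $\eps^2\gg d^{-3/4}$, and never if $d$ is bounded.

The tests in \cite{Lei,Hu,Sparse} also need diverging degrees, and the recent test in \cite{Wu} concerns the number of communities. Degree correction was tested by a likelihood ratio in \cite{Yan}, and sparse degree corrections were studied in \cite{MS}. The closest method to ours is the adjusted $\chi^2$-test of Zhang and Amini \cite{ZA}, which counts the neighbors of each node in estimated communities. Its null theory needs diverging degrees and an accurate initial clustering. At bounded degree, every clustering misplaces a constant fraction of the nodes.

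We obtain the following results, for well-conditioned $P$.
\begin{itemize}
\item {\it The optimal rate} (Theorems \ref{thm:null}--\ref{thm:lower}). For each of the three models, GoF-STAR has an $N(0,1)$ limiting null and detects $\eps_*^2\gg1/(d\sqrt n)$. No test detects $\eps_*^2\ll1/(d\sqrt n)$. This holds from bounded $d$ up to $d=o(\sqrt n)$, and it improves the benchmark above by a factor $d^{1/4}\sqrt n$.
\item {\it A sharp threshold} (Theorem \ref{thm:KS}). These results need only $\lambda_K^2/\lambda_1>1$. In a two-community family, the power to detect mixed membership jumps at this point from the level of the test to one.
\item {\it The price of a simpler model} (Theorem \ref{thm:price}). If the simpler model may use more communities, we find, up to a constant factor, the number at which it becomes indistinguishable from the truth.
\end{itemize}

The main idea is that the counts of neighbors in {\it any} groups of nodes have a mean that is linear in $z_i$. Linear maps preserve points, lines and hyperplanes. Errors in the groups can therefore reduce power, but they do not bias the test.

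Several ingredients are borrowed. Testing the order of a mixture through unbiased moments goes back to Lindsay \cite{Lindsay}, and minimizing a pivot over nuisance parameters to Anderson and Rubin \cite{AR}. Abbe, Li and Sly \cite{ALS} combined a weak estimate of the eigenvectors with star counts to estimate graphons at bounded degree. Our seeded embedding uses the martingale of Kesten and Stigum \cite{KS}, as in robust reconstruction \cite{JM}. The lower bounds use the second moment method of \cite{IS,MNS,GLM,PWBM}. Theorem \ref{thm:price} has a counterpart for Gaussian mixtures in Ma, Wu and Yang \cite{MWY}, who also use moment matching and trigonometric moment matrices.

Section \ref{sec:recipe} introduces the metric, Section \ref{sec:main} states the results, and Section \ref{sec:disc} is a discussion. All proofs are in the appendix. Throughout, $K\geq2$ is fixed, and the constants $c,C>0$ depend only on $K$ and on a constant $c_0\in(0,1)$ introduced below.

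\section{A general recipe for GoF without consistent clustering}\label{sec:recipe}

\subsection{Self-normalized Star Counts (SSC)}

Split the nodes into two sets $\cS$ and $\cT$. Let $S_1,\ldots,S_K$ be disjoint subsets of $\cS$ computed from the subnetwork on $\cS$. For $i\in\cT$, let $X_i(k)=\sum_{j\in S_k}A_{ij}$. Given the positions and the groups, all these counts are independent, and
\begin{equation}\label{mean}
m_i:=\E X_i=d\,GPz_i,\qquad\text{where the $k$th row of $G$ is }\ \frac1n\sum_{j\in S_k}z_j'.
\end{equation}
Hence, if model $*$ holds with at most $K$ communities, the $m_i$ all lie on one configuration for $*$. Define the family of non-negative polynomials
\[
\cF_*=\Bigl\{F(x)=\prod_k\dist^2(x,E_k):\ (E_k)\text{ is a configuration for }*\Bigr\}.
\]
Under model $*$, some $F\in\cF_*$ vanishes at every $m_i$.

For a polynomial $F(x)=\sum_\alpha f_\alpha x^\alpha$, put
\[
\widehat F(X)=\sum_\alpha f_\alpha\prod_{k=1}^KX(k)\,(X(k)-1)\cdots(X(k)-\alpha_k+1).
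\]
At $X=X_i$, the product counts the stars with center $i$ and $\alpha_k$ ordered leaves in $S_k$. If $X$ has independent Poisson entries with mean vector $m$, then $\E\widehat F(X)=F(m)$.

\begin{definition}
With the convention $0/0=0$, the SSC statistic for model $*$ is
\begin{equation}\label{T}
T_n^*=\inf_{F\in\cF_*}T_n(F),\qquad T_n(F)=\frac{\sum_{i\in\cT}\widehat F(X_i)}{\bigl(\sum_{i\in\cT}\widehat F(X_i)^2\bigr)^{1/2}}.
\end{equation}
\end{definition}

For MMSBM, for instance, the summands are $(a'X_i-a_0)^2-\sum_ka_k^2X_i(k)$, and we minimize over $(a,a_0)$. In every case the minimization involves at most $K^2$ variables and a bounded number of sample moments.

\subsection{Choosing the groups}\label{sec:groups}

For power, $G$ must be well-conditioned. This is far weaker than consistent clustering. We establish it under the following condition.

\begin{cond}\label{cond}
In \eqref{model}, the $z_i=\theta_i\pi_i$ are iid with law $\nu$. Let $\Sigma=\E z_iz_i'$, and let $\lambda_1,\ldots,\lambda_K$ be the eigenvalues of $d\,\Sigma P$ in decreasing magnitude.
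\begin{itemize}
\item[(a)] The $\theta_i$ and the entries of $P$ lie in $[c_0,1]$. The singular values of $P$ and $\Sigma$ are at least $c_0$.
\item[(b)] $s:=\lambda_K^2/\lambda_1\geq1+c_0$.
\item[(c)] $d=o(\sqrt n)$.
\end{itemize}
\end{cond}

Here $\nu$, $P$ and $d$ may depend on $n$. Since $s\leq\lambda_1\leq d$, we have $d>1$. Part (b) is the Kesten--Stigum condition.

\medskip\noindent
{\bf Algorithm 1} (GoF-STAR). The constants $\eta,\kappa,t,c_1,C_1$ depend only on $(K,c_0)$.
\begin{enumerate}
\item {\it (Splitting).} Put each node in $\cT$ with probability $\eta$, and otherwise in $\cS$. Make each pair within $\cS$ a validation pair with probability $\eta$, and otherwise a training pair. Give each node of $\cS$ a uniform color in $\{1,\ldots,K\}$, and make it a seed with probability $\kappa$.
\item {\it (Embedding).} From the training graph, form the following maps $j\mapsto Y_j\in\R^K$.
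\begin{itemize}
\item[(2.1)] Delete the edges at nodes whose degree exceeds $C_1$ times the average. Let $Y_j$ be the $j$th row of the matrix of the $K$ leading eigenvectors.
\item[(2.2)] For every assignment of vectors $b_w\in\{0,1\}^K$ to the seeds, let $Y_j$ be the sum of $b_w$ over the seeds $w$ at distance exactly $t$ from $j$.
\end{itemize}
\item {\it (Grouping).} A candidate is obtained from one embedding and half-spaces $H_1,\ldots,H_K$ by setting $S_k=\{j\text{ of color }k:Y_j\in H_k\}$. Keep the candidates with $|S_k|\geq c_1n$ for all $k$. Choose one that maximizes $|\det(e_{k\ell})|$, where $e_{k\ell}$ counts the ordered pairs in $S_k\times S_\ell$ that are validation edges.
\item {\it (Testing).} Output $T_n^*$. At level $\alpha$, reject if it exceeds the upper $\alpha$-quantile $z_\alpha$ of $N(0,1)$.
\end{enumerate}

\begin{lemma}\label{lem:groups}
The constants can be chosen so that, under Condition \ref{cond}, the smallest singular value of $G$ is at least $c$ with probability $1-o(1)$. There is a constant $d_0$ such that Step 2.2 can be omitted when $d\geq d_0$.
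\end{lemma}

\noindent{\bf Remark 1} {\it (Computation)}. Without Step 2.2 the algorithm runs in polynomial time. Step 2.2 takes exponential time, and serves to reach the exact threshold. The proofs use the groups only through their sizes and Lemma \ref{lem:groups}, so any method with the same guarantee can replace Steps 2--3. Natural choices are the efficient methods of \cite{BLM,HS}.

\section{GoF for SBM, DCBM and MMSBM}\label{sec:main}

In this section $*$ is any of SBM, DCBM and MMSBM.

\subsection{Asymptotic normality}

\begin{thm}[Parameter-free limiting null]\label{thm:null}
\
\begin{itemize}
\item[(a)] If Condition \ref{cond} holds and $\eps_*(\nu)=0$, then $T_n^*\to N(0,1)$ in law.
\item[(b)] Let $\Omega$ be non-random and follow model $*$ with at most $K$ communities. Suppose that the entries of $P$ lie in $[c_0,1]$, that $\min\Omega(i,j)\geq c_0/n$, and that $\max\Omega(i,j)=o(n^{-1/2})$. For SBM and DCBM, suppose also that every non-empty community $\mathcal C$ satisfies $\sum_{i\in\mathcal C}(\theta_i/\max_{j\in\mathcal C}\theta_j)^{4K}\to\infty$. Then $\limsup_n\PP(T_n^*>z_\alpha)\leq\alpha$.
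\end{itemize}
\end{thm}

Part (b) has no eigenvalue condition. The test keeps its level when the communities are too weak to be detected, when they are very unbalanced, and when the degrees of a DCBM differ by a polynomial factor. For SBM, the last assumption says only that the community sizes diverge.

\subsection{Power analysis and optimality}

\begin{thm}[Power]\label{thm:power}
If Condition \ref{cond} holds and $d\sqrt n\,\eps_*^2(\nu)\to\infty$, then $T_n^*\to\infty$ in probability.
\end{thm}

The next theorem gives a matching lower bound around a fixed SBM, which belongs to all three null models.

\begin{thm}[Lower bound]\label{thm:lower}
Fix $P$ with entries in $[c_0,1]$. Let $\nu_0$ be uniform on $K$ fixed, linearly independent points in the interior of $\{z\geq0:c_0\leq\|z\|_1\leq1\}$. Suppose $1\leq d\leq n/2$ and $d\sqrt n\,\eps^2\to0$. Then there is a law $\nu$, obtained by moving the mass of $\nu_0$ by $O(\eps)$, with $\eps_*(\nu)\asymp\eps$ for all three models, such that the total variation distance between the networks generated by $\nu$ and by $\nu_0$ tends to $0$.
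\end{thm}

If $\nu_0$ satisfies Condition \ref{cond}, then so does $\nu$, with $c_0/2$ in place of $c_0$. The minimax separation rate is therefore
\[
\eps_*^2\asymp\frac1{d\sqrt n}.
\]
The proof of the lower bound reveals the unperturbed community labels to the statistician. So not knowing the labels costs nothing in rate, even when they cannot be estimated consistently.

\subsection{A sharp threshold for detecting mixed membership}

Consider the two-community DCMM with $\pi_i=((1+x_i)/2,(1-x_i)/2)'$ and
\begin{equation}\label{two}
\Omega(i,j)=\frac d{2n}\,\theta_i\theta_j(1+\beta x_ix_j),\qquad 0<|\beta|<1 .
\end{equation}
The $x_i\in[-1,1]$ are iid and symmetric, with $\tau=\E x_i^2$. The $\theta_i\in[c_0,1]$ are iid and independent of the $x_i$. These laws, $d$ and $\beta$ are fixed. Here $s=d\beta^2\tau^2\,\E\theta_i^2/2$. The {\it matching DCBM} is \eqref{two} with $x_i$ uniform on $\{\pm1\}$ and $\beta$ replaced by $\beta\tau$. It is an SBM if $\theta_i$ is constant.

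\begin{thm}[Phase transition]\label{thm:KS}
Suppose $\tau\geq1/\sqrt3$ and $|x_i|$ is not constant.
\begin{itemize}
\item[(a)] If $s<1$, the total variation distance between \eqref{two} and the matching DCBM tends to $0$. Every level-$\alpha$ test of DCBM has power at most $\alpha+o(1)$.
\item[(b)] If $s>1$ and Algorithm 1 is run with small enough $c_0$, then $T_n^{\rm DCBM}$ and $T_n^{\rm SBM}$ tend to $\infty$ in probability.
\end{itemize}
\end{thm}

The bound on $\tau$ is used only in (a). The membership distribution simulated in \cite{JKTW} has $\tau=5/8$ and satisfies it.

\subsection{How many communities does a simpler model need?}

A model that fails with $K$ communities may fit with more. For the LastFM network, \cite{JKTW} found that SBM and DCBM fail for all $K\leq13$, while DCMM fits with $K=3$. We now quantify this trade-off. Define
\[
R=\begin{cases}\log n\big/\log(e\log n/d),&d<\log n,\\ \sqrt{d\log n},&d\geq\log n.\end{cases}
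\]
Call $\theta_i$ {\it diffuse} if its law dominates $c_0$ times Lebesgue measure on an interval of length $c_0$. Call $\pi_i$ diffuse if its law dominates $c_0$ times Lebesgue measure on a ball of radius $c_0$ in the simplex. Let the exponent $p$ be given by the following table.

\begin{center}
\begin{tabular}{l|cc}\hline
True model & Assumed SBM & Assumed DCBM\\ \hline
DCBM ($\theta_i$ diffuse, $\pi_i$ pure) & $1$ & --\\
MMSBM ($\theta_i$ constant, $\pi_i$ diffuse) & $K-1$ & $K-1$\\
DCMM ($\theta_i$ and $\pi_i$ diffuse) & $K$ & $K-1$\\ \hline
\end{tabular}
\end{center}

\begin{thm}[The price of a simpler model]\label{thm:price}
Suppose Condition \ref{cond} holds, $\theta_i$ and $\pi_i$ are independent, and the true and assumed models are as in the table.
\begin{itemize}
\item[(a)] There is a model of the assumed type, with iid nodes and at most $CR^p$ communities, whose network is within total variation distance $1/n$ of the true one.
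\item[(b)] If $d\leq n^{1/(5K)}$, there is a test whose power tends to $1$ and whose type-I error tends to $0$ uniformly over all models of the assumed type with at most $cR^p$ communities.
\end{itemize}
\end{thm}

In (b) the labels, degree parameters and connection probabilities of the null are arbitrary. Part (a) is a limit on all GoF methods: no test of SBM with $CR^K$ communities has non-trivial power against these DCMMs. It is also stronger in kind than approximating $\Omega$ by a blockwise constant matrix \cite{OW}, since it concerns the law of the whole network.

\medskip\noindent{\bf Remark 2} {\it (A jump at the threshold)}. Take \eqref{two} with constant $\theta_i$, diffuse $\pi_i$ and $\tau\geq1/\sqrt3$. For $s<1$, an SBM with two communities reproduces the network. For $s>1$, order $\log n/\log\log n$ communities are necessary and sufficient.

\medskip\noindent{\bf Remark 3} {\it (MMSBM is cheap)}. A DCMM with $\theta_i\leq1$ is exactly an MMSBM with $K+1$ communities. Use the weight vector $(z_i',1-\theta_i)'$ and border $P$ with zeros. So one more community can replace degree correction, whereas the cost of giving up mixed membership grows with $n$.

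\section{Discussion}\label{sec:disc}

Within the block-model family, lack of fit is visible in the neighborhoods of single nodes. Star counts pool this evidence over order $n$ nodes, which is the source of the factor $\sqrt n$. Cycle counts remain suited to a different alternative, an additional community unrelated to the others, and the two metrics can be used together.

Our results have limits. The power theory assumes that $P$ is well-conditioned, that the $\theta_i$ are comparable, and that $d=o(\sqrt n)$. We prove that the Kesten--Stigum condition is necessary only for the family \eqref{two}, and it need not be necessary for other models. Near the threshold our own grouping step is not efficient. Finally, Theorems \ref{thm:power}--\ref{thm:lower} give the optimal rate but not the optimal constant, and we have not studied finite-sample performance.

\appendix

\section{Three facts about Poisson variables}

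Define the Charlier polynomials by $e^{-mu}(1+u)^x=\sum_kc_k(x)u^k/k!$. Under the Poisson law with mean $m$ they form an orthogonal basis, with $\E c_k^2=k!\,m^k$.

\begin{lemma}\label{lem:poi}
\
\begin{itemize}
\item[(a)] Let $X$ be a sum of independent Bernoulli variables with means $p_j\leq\vartheta\leq1/2$, and let $m=\sum_jp_j$. The $\chi^2$-divergence of $X$ from the Poisson law with mean $m$ is at most $4\vartheta^2$.
\item[(b)] If $X\in\R^K$ has independent Poisson entries with mean vector $m$, then
\[
\E\widehat F(X)=F(m),\qquad \var\,\widehat F(X)=\sum_{\alpha\neq0}\frac{m^\alpha}{\alpha!}\,(\partial^\alpha F(m))^2.
\]
\item[(c)] If also $\min_km(k)\geq c$, then every polynomial $\xi$ in $X$ of degree at most $2K$ satisfies $\E\xi^4\leq C(\E\xi^2)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We follow \cite{ZH}. Write $g(u)=\prod_j(1+p_ju)e^{-p_ju}=\sum_ka_ku^k$. Then $a_0=1$, $a_1=0$ and $\E c_k(X)=k!\,a_k$. By Parseval's identity the divergence is $\sum_{k\geq2}k!\,a_k^2m^{-k}$. For complex $w$ we have $|1+w|^2e^{-2\,\mathrm{Re}\,w}\leq e^{|w|^2}$, so $|g(u)|^2\leq e^{\vartheta m|u|^2}$. Average this over a complex Gaussian $u$ with $\E|u|^2=1/(2\vartheta m)$. The result is $\sum_kk!\,a_k^2(2\vartheta m)^{-k}\leq2$, which implies the claim.

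(b) For $F(x)=e^{u'x}$ we have $\widehat F(X)=\prod_k(1+u_k)^{X(k)}$. Comparing coefficients in $u$ shows that every polynomial satisfies $\widehat F(X)=\sum_\alpha\partial^\alpha F(m)\prod_kc_{\alpha_k}(X(k))/\alpha!$. Now use orthogonality.

(c) The moments of the standardized variables are continuous functions of $m(k)^{-1/2}\in[0,c^{-1/2}]$, where $0$ corresponds to the normal law. On this compact range, every non-zero polynomial has a positive second moment. The claim follows by compactness of the unit sphere of coefficients.
\end{proof}

If $\max\Omega(i,j)=o(n^{-1/2})$, part (a) shows that, given the positions and groups, the joint law of all the $X_i(k)$ is within total variation $o(1)$ of independent Poisson variables with the same means. We use this replacement throughout Appendix \ref{app:main}.

\section{Proof of Lemma \ref{lem:groups}}

Take $\eta=c_0/8$, so that $s':=(1-\eta)^2s\geq1+c_0/2$. Given the positions, the training graph has independent edges with probabilities $(1-\eta)\Omega(i,j)$.

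\paragraph{Step 1: from an embedding to a candidate.}
Let $y_j$ be the image of $Y_j$ under a linear map, which may depend on unknown quantities. Let $\tilde y_j$ be $y_j$ with its entries clipped to $[-B,B]$. Let $J$ be the matrix whose $k$th row is $n^{-1}\sum\tilde y_j(k)z_j'$, the sum being over the nodes of color $k$. We have
\[
\tilde y_j(k)=\int_0^B\bigl(1\{y_j(k)>v\}-1\{-y_j(k)>v\}\bigr)\,dv .
\]
The determinant is linear in each row. Hence some choice of half-spaces gives $|\det G|\geq|\det J|/(2B)^K$.

In Steps 2--3 we find $y$ such that $|\det J|\geq c$ with probability $1-o(1)$, where $B$ and $c$ do not depend on $\kappa$ or $t$. The resulting groups have size at least a constant times $n$, because the $k$th row of $G$ has norm at most $|S_k|/n$. So this candidate is kept if $c_1$ is small.

\paragraph{Step 2: large $d$.}
We use the following result of Le, Levina and Vershynin \cite[Theorem 1.1 and the examples following it]{LLV}. Suppose a graph on $N$ nodes has independent edges with probabilities at most $\delta/N$, and delete the edges at nodes of degree above a threshold in $[2\delta,C\delta]$. With probability $1-o(1)$, the resulting adjacency matrix is within $O(\sqrt\delta)$, in spectral norm, of the mean of the original one.

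The average training degree is of order $d$, so this applies to Step 2.1 for a suitable $C_1$. Let $Z$ have rows $z_j'$, $j\in\cS$. Up to its diagonal, the mean is $(1-\eta)(d/n)ZPZ'$, which has $K$ non-zero eigenvalues, all of magnitude at least $cd$. Let $y_j'$ be the rows of the projection of $Z$ on the $K$ leading eigenvectors. The Davis--Kahan theorem gives $n^{-1}\sum_j\|y_j-z_j\|^2\leq C/d$. With $B=1$ it follows that
\[
J=\frac{1-\eta}K\,\Sigma+O(d^{-1/2})+o_\PP(1).
\]
So $|\det J|\geq c$ if $d\geq d_0$, for a large constant $d_0$.

\paragraph{Step 3: $d\leq d_0$.}
Draw $b_w\in\{0,1\}^K$ independently with $\E[b_w\mid z_w]=z_w$. This is one of the assignments in Step 2.2. Put $Q=(1-\eta)^2d\,\Sigma P$ and $y_j=\kappa^{-1}Q^{-t}Y_j$.

Since $d$ and $t$ are bounded, the marked depth-$t$ neighborhoods of two given nodes can be coupled, with probability $1-o(1)$, to two independent Poisson branching processes (see \cite{BJR}). In such a process, the children of a node at position $z$ have intensity $(1-\eta)^2d\,(z'P\zeta)\,\nu(d\zeta)$. Let $W_k$ be the sum of the positions in generation $k$. Then $Q^{-k}W_k$ is a martingale that starts from the position $z$ of the root.

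The matrix $Q$ is similar to a symmetric matrix through $\Sigma^{1/2}$. With $\lambda_k'=(1-\eta)^2\lambda_k$, this gives
\[
\|Q^{-k}\|\leq C|\lambda_K'|^{-k},\qquad \E\|W_k\|_1\leq C(\lambda_1')^k.
\]
Positions are non-negative and satisfy $\|\zeta\|^2\leq\|\zeta\|_1$. The variance formula for Poisson sums therefore gives $\E\|W_k-QW_{k-1}\|^2\leq\E\|W_k\|_1$. So the $k$th martingale increment has second moment at most $C(s')^{-k}$.

Given the tree, $Y$ has mean $\kappa W_t$ and total variance at most $\kappa\|W_t\|_1$. Consequently,
\[
\E[y\mid z]=z,\qquad \E\|y\|^2\leq1+C\sum_{k\geq1}(s')^{-k}+C\kappa^{-1}(s')^{-t}.
\]
For any $\kappa$, choose $t$ with $(s')^t\geq1/\kappa$. Then $\E\|y\|^2\leq C$, so $\|\E\tilde yz'-\Sigma\|\leq C/B$. Fix $B$ so that this is at most $c_0/2$. The coupling and Chebyshev's inequality give $J=\frac{1-\eta}K\,\E\tilde yz'+o_\PP(1)$, and so $|\det J|\geq c$.

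\paragraph{Step 4: selection.}
Half-spaces cut $n$ points of $\R^K$ in $O(n^K)$ ways. So there are at most $e^{3K\kappa n}$ candidates, with probability $1-o(1)$.

Condition on everything except the edges at validation pairs. Bernstein's inequality and a union bound show that, for all candidates, each $e_{k\ell}$ is within $C\sqrt\kappa\,dn$ of its conditional mean. Next, apply Hoeffding's inequality to the choice of validation pairs, with a union bound over all $4^n$ pairs of node sets. This shows that the conditional mean is $\eta dn\,(GPG')_{k\ell}+O(d\sqrt n)$. Hence, uniformly over the candidates,
\[
(\eta dn)^{-K}|\det(e_{k\ell})|=|\det P|\,(\det G)^2+O(\sqrt\kappa)+o(1).
\]
For small $\kappa$, the selected candidate thus has $|\det G|\geq c$. The entries of $G$ are bounded, so its smallest singular value is at least $c$. \qed

\section{Proofs of Theorems \ref{thm:null} and \ref{thm:power}}\label{app:main}

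\subsection{Proof of Theorem \ref{thm:null}(b)}

Condition on the split and the groups. Let $F_0\in\cF_*$ vanish at every $m_i$. Since $T_n^*\leq T_n(F_0)$, it suffices to prove that $T_n(F_0)\to N(0,1)$.

The variables $\xi_i=\widehat F_0(X_i)$ are independent with mean zero. Their variances $v_i$ are positive, because $m_i(k)\geq c_0c_1$ and $F_0$ is not constant. By Lemma \ref{lem:poi}(c),
\[
\frac{\sum_i\E\xi_i^4}{(\sum_iv_i)^2}\leq C\,\frac{\max_iv_i}{\sum_iv_i}.
\]
If the right side tends to $0$, then Lyapunov's theorem applies and $\sum_i\xi_i^2/\sum_iv_i\to1$ in probability, which proves the claim. We check this for each model.

For SBM, $v_i$ is constant on each community, and the number of test nodes in each community diverges.

For DCBM, $F_0$ is homogeneous of degree $2K$. On a community $\mathcal C$, Lemma \ref{lem:poi}(b) gives $v_i=\sum_{q\leq4K}a_q\theta_i^q$ with common coefficients $a_q\geq0$. Hence
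\[
\frac{\sum_{i\in\mathcal C\cap\cT}v_i}{\max_{i\in\mathcal C\cap\cT}v_i}\geq\sum_{i\in\mathcal C\cap\cT}\Bigl(\frac{\theta_i}{\max_{j\in\mathcal C}\theta_j}\Bigr)^{4K}.
\]
The right side diverges in probability, since nodes enter $\cT$ independently with probability $\eta$.

For MMSBM, $F_0(x)=(a'x-a_0)^2$ and $v_i=2(\sum_ka_k^2m_i(k))^2$. These variances are within a constant factor of each other, because the entries of $P$ are. \qed

\subsection{Bounds that are uniform over $\cF_*$}

Now assume Condition \ref{cond}. Condition on the split, the positions in $\cS$ and the groups, on the event of Lemma \ref{lem:groups}. Put $\mu_i=m_i/d=GPz_i$ and $N=|\cT|\asymp n$. The pairs $(\mu_i,X_i)$ are iid. The entries of $\mu_i$ lie in $[c,C]$, and $\E\mu_i\mu_i'$ has eigenvalues at least $c$.

The ratio $T_n(F)$ is unchanged by rescaling $F$. We therefore view $F$ as a polynomial in $\mu$, normalized as
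\[
F(\mu)=\prod_kq_k(\mu),\qquad q_k(\mu)=\frac{\dist^2(\mu,E_k)}{1+\dist^2(0,E_k)}.
\]
These polynomials have bounded coefficients. For any polynomial $F$ in $\mu$, let $\xi_i(F)$ be the star count that estimates $F(\mu_i)$ without bias. Let $|F|$ be the Euclidean norm of the coefficients, and put
\[
\bar F=\E F(\mu_i),\qquad\|F\|^2=\E\,\xi_i(F)^2 .
\]

\begin{lemma}\label{lem:geom}
The following hold for all normalized $F\in\cF_*$.
\begin{itemize}
\item[(a)] $\bar F\geq c\,\eps_*^2(\nu)$ and $\|F\|^2\leq C(\bar F+d^{-2})$.
\item[(b)] If $\eps_*(\nu)=0$ and $F_0\in\cF_*$ vanishes on the support of $\mu_i$, then $|F-F_0|\leq C\bar F^{1/2}$ and $\|F_0\|\geq c/d$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Call $E_k$ {\it far} if it misses a ball around the origin whose constant radius exceeds $2\max\|\mu_i\|+1$. On the support of $\mu_i$ we have $q_k\geq c$ if $E_k$ is far, and $q_k\geq c\,\dist^2(\mu,E_k)$ otherwise. Since $GP$ is well-conditioned, this gives the first bound for a hyperplane.

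For points or lines, note first that for every linear hyperplane $H$,
\begin{equation}\label{spread}
\PP(\dist(\mu_i,H)\geq c')\geq c'
\end{equation}
for a constant $c'>0$. This holds because $\mu_i$ is bounded and its second moment matrix is well-conditioned. Fix a constant $\delta>0$ much smaller than $c'$.

Suppose some $E_k$ is far, or is within $\delta$ of another $E_\ell$ (in angle, for lines). Take $H$ to contain all members of the configuration other than $E_k$. On the event in \eqref{spread}, every factor of $F$ is at least $c$. So $\bar F\geq c\geq c\,\eps_*^2$.

In the remaining case, each $\mu$ in the support is at distance at least $c\delta$ from all but one of the $E_k$. Then
\begin{equation}\label{sep}
F(\mu)\geq c\min_k\dist^2(\mu,E_k),
\end{equation}
and again $\bar F\geq c\,\eps_*^2$.

For the second bound, $\|\nabla q_k\|^2\leq4q_k$ implies $\|\nabla F\|^2\leq CF$ on the support. By Lemma \ref{lem:poi}(b),
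\begin{equation}\label{varF}
\var(\xi_i(F)\mid\mu_i)=\sum_{\alpha\neq0}\frac{\mu_i^\alpha}{\alpha!\,d^{|\alpha|}}(\partial^\alpha F(\mu_i))^2\leq C\Bigl(\frac{F(\mu_i)}d+\frac1{d^2}\Bigr).
\end{equation}
Also $F^2\leq CF$ on the support, and the bound follows.

(b) For points or lines, apply \eqref{spread} to hyperplanes through $K-1$ members of the true configuration. This shows that each member has probability at least $c$, and that the members are at least $c$ apart. For the first bound we may assume that $\bar F$ is small, so that \eqref{sep} holds. Then each true member is within $C\bar F^{1/2}$ of some $E_k$. By separation this matching is one-to-one, so $|F-F_0|\leq C\bar F^{1/2}$.

For a hyperplane, $F=(w'\tilde\mu)^2$ with $\tilde\mu=(\mu',-1)'$ and a unit vector $w$. The matrix $\E\tilde\mu\tilde\mu'$ has a unit null vector $w_0$, and its other $K$ eigenvalues are at least $c$ by interlacing. Thus $\min_\pm\|w\pm w_0\|\leq C\bar F^{1/2}$.

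In all cases the Hessian of $F_0$ has norm at least $c$ on the support. The terms with $|\alpha|=2$ in \eqref{varF} then give $\|F_0\|\geq c/d$.
\end{proof}

Write $T_n(F)=U(F)/V(F)$, where $U(F)=N^{-1/2}\sum_i\xi_i(F)$ and $V(F)^2=N^{-1}\sum_i\xi_i(F)^2$. The polynomials of degree at most $2K$ form a space of bounded dimension. Expand $F$ in a basis that is orthonormal for $\|\cdot\|$, and apply the Cauchy--Schwarz and Markov inequalities. We obtain
\begin{equation}\label{unif}
\sup_F\frac{|U(F)-\sqrt N\,\bar F|}{\|F\|}=O_\PP(1),\qquad\sup_F\frac{V(F)}{\|F\|}=O_\PP(1),
\end{equation}
where the suprema are over this whole space.

\subsection{Proofs of Theorem \ref{thm:power} and Theorem \ref{thm:null}(a)}

Let $\omega_n\to\infty$. If $F\in\cF_*$ has $\bar F\geq\omega_n/(d\sqrt n)$, then Lemma \ref{lem:geom}(a) and $d\leq\sqrt n$ give
\[
\frac{\sqrt N\,\bar F}{\|F\|}\geq c\min\{(n\bar F)^{1/2},\,d\sqrt n\,\bar F\}\geq c\,\omega_n^{1/2}.
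\]
By \eqref{unif}, the infimum of $T_n(F)$ over all such $F$ tends to $\infty$ in probability. Under the assumption of Theorem \ref{thm:power}, Lemma \ref{lem:geom}(a) shows that every $F\in\cF_*$ is of this kind for a suitable $\omega_n$. This proves that theorem.

Now let $\eps_*(\nu)=0$. The $\xi_i(F_0)$ are iid with mean zero. By \eqref{varF} and Lemma \ref{lem:poi}(c), $\E\xi_i(F_0)^4\leq Cd^{-4}\leq C\|F_0\|^4$. Hence $U(F_0)/\|F_0\|\to N(0,1)$ and $V(F_0)/\|F_0\|\to1$.

Take $\omega_n=n^{1/8}$. By the first paragraph, we need only consider $F$ with $\bar F\leq\omega_n/(d\sqrt n)$. On the support, $0\leq F=F-F_0\leq C\bar F^{1/2}$, so $\E(F-F_0)(\mu_i)^2\leq C\bar F^{3/2}$. The variance formula in \eqref{varF}, applied to $F-F_0$, contributes at most $C|F-F_0|^2/d$. Therefore
\[
\|F-F_0\|^2\leq C(\bar F^{3/2}+\bar F/d)=o(d^{-2})=o(\|F_0\|^2).
\]
Apply \eqref{unif} to $F-F_0$ and use $\bar F\geq0$. Uniformly over these $F$,
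\[
U(F)\geq U(F_0)-o_\PP(\|F_0\|),\qquad|V(F)-V(F_0)|\leq V(F-F_0)=o_\PP(\|F_0\|).
\]
So $T_n(F_0)-o_\PP(1)\leq T_n^*\leq T_n(F_0)$, which proves Theorem \ref{thm:null}(a). \qed

\section{Proofs of Theorems \ref{thm:lower} and \ref{thm:KS}}

\subsection{Proof of Theorem \ref{thm:lower}}

Here the constants may also depend on the atoms $u_1,\ldots,u_K$ of $\nu_0$. Put $v=\sum_ku_k$. Let $\nu$ be the law of $u_g+\eps\sigma v$, where $g$ is a uniform label and $\sigma$ is an independent uniform sign.

\paragraph{Separation.} We have $\max(\eps_{\rm DCBM},\eps_{\rm MMSBM})\leq\eps_{\rm SBM}\leq\|v\|\eps$. If $K$ lines pass within $O(\eps)$ of all the atoms of $\nu$, then each line serves exactly one pair $u_k\pm\eps v$. The directions of the two points of a pair differ by at least $c\eps$, because $v$ is not parallel to $u_k$. Hence $\eps_{\rm DCBM}\geq c\eps$.

For a hyperplane $a'z=a_0$ with $\|a\|=1$, the mean squared distance is $K^{-1}\sum_k(a'u_k-a_0)^2+\eps^2(a'v)^2$. If the first term is at most $\eps^2$, then $|a_0|\geq c$, because the $u_k$ form a basis. In that case $a'v=Ka_0+O(\eps)$ is bounded away from zero. Hence $\eps_{\rm MMSBM}\geq c\eps$.

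\paragraph{Indistinguishability.} Condition on the labels $g_i$. The null edge probabilities $p_{ij}\asymp d/n$ depend only on $(g_i,g_j)$. The alternative adds
\[
\Delta_{ij}(\sigma)=\frac{d\eps}n\,(\sigma_ia_{g_j}+\sigma_ja_{g_i}+\eps b\,\sigma_i\sigma_j),\qquad a_k=v'Pu_k,\quad b=v'Pv.
\]
For an independent copy $\tilde\sigma$ of $\sigma$,
\[
1+\chi^2=\E\prod_{i<j}\Bigl(1+\frac{\Delta_{ij}(\sigma)\Delta_{ij}(\tilde\sigma)}{p_{ij}(1-p_{ij})}\Bigr)\leq\E\exp\Bigl(\sum_{i<j}\frac{\Delta_{ij}(\sigma)\Delta_{ij}(\tilde\sigma)}{p_{ij}(1-p_{ij})}\Bigr).
\]
Expand the numerator. Two of its terms involve the signs of only one node, through $\sigma_i\tilde\sigma_i$ or $\sigma_j\tilde\sigma_j$. Every other term is a product of one of $\sigma_i,\tilde\sigma_i,\sigma_i\tilde\sigma_i$ and one of $\sigma_j,\tilde\sigma_j,\sigma_j\tilde\sigma_j$. Let $U_1,\ldots,U_{3K}$ be the sums of these three quantities over each community. The exponent is at most
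\[
d\eps^2\sum_i\alpha_i\sigma_i\tilde\sigma_i+Cd\eps^2\Bigl(1+\frac1n\sum_\ell U_\ell^2\Bigr),
\]
with non-random $|\alpha_i|\leq C$. Each $U_\ell$ is a sum of at most $n$ independent signs, so $\E e^{hU_\ell^2/n}\leq(1-2h)^{-1/2}$ for $0\leq h<1/2$. H\"older's inequality now gives $1+\chi^2\leq\exp(Cnd^2\eps^4+Cd\eps^2)\to1$, uniformly in the labels. \qed

\subsection{Proof of Theorem \ref{thm:KS}}

For (b), Condition \ref{cond} holds with small $c_0$. Since $x_i$ takes at least three values, $\eps_{\rm SBM}\geq\eps_{\rm DCBM}>0$, and Theorem \ref{thm:power} applies.

For (a), condition on a sequence $(\theta_i)$ with $n^{-1}\sum_i\theta_i^2\to\E\theta_1^2$. Let $\mathbb Q$ be the law with independent edges of probabilities $p_{ij}=d\theta_i\theta_j/(2n)$. Let $L_1$ and $L_0$ be the likelihood ratios of \eqref{two} and of the matching DCBM with respect to $\mathbb Q$. Write $(\beta_1,\tau_1)=(\beta,\tau)$ and $(\beta_0,\tau_0)=(\beta\tau,1)$, so that $\beta_a\tau_a=\beta\tau$ in both models.

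Fix $a,b\in\{0,1\}$. Draw $x_i$ from model $a$ and $\tilde x_i$ independently from model $b$. Put $w_i=x_i\tilde x_i/\sqrt{\tau_a\tau_b}$ and $\gamma=d\beta^2\tau^2/2$. The $w_i$ are bounded and symmetric with unit variance, and
\[
\E_{\mathbb Q}L_aL_b=\E\prod_{i<j}\Bigl(1+\frac\gamma n\cdot\frac{\theta_i\theta_jw_iw_j}{1-p_{ij}}\Bigr).
\]
By Taylor expansion, the logarithm of the product is
\[
\frac\gamma{2n}\Bigl(\sum_i\theta_iw_i\Bigr)^2-\frac\gamma{2n}\sum_i\theta_i^2w_i^2-\frac{\gamma^2}{4n^2}\Bigl(\sum_i\theta_i^2w_i^2\Bigr)^2+\frac{\gamma d}{4n^2}\Bigl(\sum_i\theta_i^2w_i\Bigr)^2+O(n^{-1}).
\]
All terms but the first are bounded. Since $s=\gamma\E\theta_1^2$, the whole expression converges in law to $s(Z^2-1)/2-s^2/4$, with $Z\sim N(0,1)$.

It remains to check uniform integrability. As $|x_i|\leq1$, we have $\E x_i^{2k}\leq\tau_a$, and likewise for $\tilde x_i$. So
\[
\E w_i^{2k}\leq(\tau_a\tau_b)^{1-k}\leq3^{k-1}\leq(2k-1)!!,
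\]
and hence $\E e^{hw_i}\leq e^{h^2/2}$ for all real $h$. It follows that
\[
\E\exp\Bigl\{\frac{r\gamma}{2n}\Bigl(\sum_i\theta_iw_i\Bigr)^2\Bigr\}\leq\Bigl(1-\frac{r\gamma}n\sum_i\theta_i^2\Bigr)^{-1/2},
\]
which stays bounded for some $r>1$ because $s<1$.

Thus $\E_{\mathbb Q}L_aL_b$ tends to $(1-s)^{-1/2}e^{-s/2-s^2/4}$, whatever $(a,b)$ is. Therefore $\E_{\mathbb Q}(L_1-L_0)^2\to0$, and the conditional total variation distance tends to $0$. Integrating over $(\theta_i)$ completes the proof. \qed

\section{Proof of Theorem \ref{thm:price}}

\subsection{Part (a)}

If the assumed model is SBM, we discretize the law of $z_i$, which lives on at most $K$ bounded pieces of affine spaces of dimension $p$. If it is DCBM, we keep $\theta_i$ and discretize the law of $\pi_i$, which lives in dimension $p=K-1$.

Cut the support into at most $Ch^{-p}$ cells of diameter at most $Ch$, where $h\leq1$. In each cell, replace the law by one with the same mass, the same moments up to degree $L$, and at most $\binom{L+p}p$ atoms in the cell. This is possible by Carath\'eodory's theorem. The new model is of the assumed type and has at most $C(L/h)^p$ communities.

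We change the law of one node at a time. It suffices to show that each change moves the law of the network by at most $n^{-2}$. Condition on all other positions, on the cell of node $i$, and, for DCBM, on $\theta_i$. Only row $i$ of $A$ is then affected.

Let $p_j\asymp d/n$ be its edge probabilities at a reference position in the cell. At any other position $z$ in the cell, the likelihood ratio of the row is
\[
\prod_j(1+\delta_j(z)\psi_j)=\sum_I\prod_{j\in I}\delta_j(z)\psi_j,\qquad\psi_j=\frac{A_{ij}-p_j}{\sqrt{p_j(1-p_j)}}.
\]
Here $\delta_j$ is affine in $z$, and $\sum_j\delta_j(z)^2\leq\rho:=Cdh^2$. The terms with $|I|\leq L$ have the same integral under the old and new laws. The products $\prod_{j\in I}\psi_j$ are orthonormal. So the remaining terms have squared $L^2$-norm at most
\[
\sum_{k>L}\frac{\rho^k}{k!}\leq\Bigl(\frac{e\rho}L\Bigr)^L,\qquad\text{provided that }e\rho/L\leq1/2 .
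\]
It is enough to make the right side at most $n^{-4}$.

If $d\geq\log n$, take $L=\lceil4\log n\rceil$ and $h=c\sqrt{\log n/d}$, with $c$ so small that $e\rho/L\leq1/e$. If $d<\log n$, take $h=1$ and $L=\lceil C_2R\rceil$. With $x=\log n/d$, we have $R/d=x/\log(ex)\geq c\sqrt{ex}$. For large $C_2$ this gives $e\rho/L\leq\frac12(ex)^{-1/2}$, and so $(e\rho/L)^L\leq n^{-C_2/2}$. In both cases $L/h\leq CR$. \qed

\subsection{Part (b)}

We construct a matrix of bounded statistics whose mean is nearly singular under the null and far from singular under the truth. Run Steps 1--3 of Algorithm 1. Since an SBM is a DCBM, the DCBM test also covers the case of a true MMSBM and an assumed SBM.

\paragraph{Proportions.} To test DCBM, let $r_i=m_i/\|m_i\|_1$. To test SBM, first give each test node an independent Poisson$(d)$ number of artificial neighbors in an extra group, and let $r_i=m_i/(\|m_i\|_1+d)$. Keep the first $p$ entries of $r_i$. Under a null with $M$ communities, $r_i$ takes at most $M$ values. (Nodes with no possible neighbor contribute zero below.)

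Under the truth, on the event of Lemma \ref{lem:groups}, the law of $r_i$ dominates $c$ times Lebesgue measure on a cube of side $c$ in $\R^p$. Indeed, $r_i$ is a bi-Lipschitz function of the diffuse variable: of $\pi_i$ for the DCBM test, of $z_i$ for the SBM test under a true DCMM, and of $\theta_i$ within one community under a true DCBM.

\paragraph{The statistic.} Let $q,L\geq1$ be integers and $\omega\in(0,1]$, all chosen below. Put $g(x)=(1-x+xe^{\mathrm i\omega})^q$, and define
\[
f_a(r)=\prod_{k=1}^pg(r(k))^{a_k}\,\overline{g(r(k))}^{\,L-a_k},\qquad a\in\{0,\ldots,L\}^p.
\]
List the group labels of the neighbors of node $i$ in random order. If the counts are independent Poisson variables, then given their total these labels are iid, and label $k$ has probability $r_i(k)$. The product of $e^{\pm\mathrm i\omega1\{\text{label}=k\}}$ over $q$ labels is an unbiased estimate of $g(r_i(k))$ or of its conjugate.

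The function $f_a\overline{f_b}$ has $2pL$ such factors. Estimate each from its own $q$ labels, using $D_0=2pqL$ labels in all, and multiply the estimates. Use $0$ if the node has fewer than $D_0$ neighbors. The result has modulus at most $1$. Its Poisson mean is $w_if_a(r_i)\overline{f_b(r_i)}$, where $w_i$ is the probability of at least $D_0$ neighbors. Let $\widehat\Gamma(a,b)$ be the average of these statistics over $\cT$.

Put $D=6(d+\log n)$. We reject if the maximum degree is at most $D$ and the smallest singular value of $\widehat\Gamma$ exceeds $n^{-1/8}/2$. Our choices will satisfy $cR\leq L\leq CR$. Since $d\leq n^{1/(5K)}$, the order $(L+1)^p$ of $\widehat\Gamma$ is at most $n^{1/8}$ for large $n$.

\paragraph{Type-I error.} Consider any null with $M<(L+1)^p$ communities. If some expected degree exceeds $2D$, Chebyshev's inequality shows that we reject with probability $o(1)$. Suppose there is no such node.

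Call node $i$ heavy if $\theta_i$ exceeds $n^{-1/2}$ times the sum of the degree parameters in its community. There are at most $M\sqrt n$ heavy nodes. For any other node $i$ and every $j$,
\[
\Omega(i,j)\leq n^{-1/2}\sum_{i'}\Omega(i',j)\leq(2D+1)\,n^{-1/2}.
\]
By Lemma \ref{lem:poi}(a), its counts are within total variation $CDn^{-1/2}$ of Poisson counts. Together with Hoeffding's inequality, this shows that, with probability $1-o(1)$, every entry of $\widehat\Gamma$ is within $n^{-1/3}$ of the corresponding entry of
\[
|\cT|^{-1}\sum_{i\in\cT}w_if(r_i)f(r_i)^*.
\]
This matrix has rank at most $M$ and is therefore singular. So the smallest singular value of $\widehat\Gamma$ is at most $n^{1/8-1/3}$, and we do not reject.

\paragraph{Power.} Under the truth, the maximum degree is at most $D$ with probability $1-o(1)$. As above, $\widehat\Gamma$ is within $n^{1/8-1/3}$ in spectral norm of $\Gamma=\E[w_if(r_i)f(r_i)^*]$. It remains to show that the eigenvalues of $\Gamma$ are at least $n^{-1/8}$.

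For $x\in[0,1]$ we have $|1-x+xe^{\mathrm i\omega}|^2\geq1-\omega^2/4$, so the common value of $|f_a(r)|^2$ is at least $e^{-D_0\omega^2}$. The phase $\phi(x)=2q\arg(1-x+xe^{\mathrm i\omega})$ has derivative $2q\sin\omega/|1-x+xe^{\mathrm i\omega}|^2\asymp q\omega$. Up to a factor that does not depend on $a$, we have $f_a(r)=\exp\{\mathrm i\sum_ka_k\phi(r(k))\}$. Restrict the expectation to the cube and change variables in each coordinate. This gives
\begin{equation}\label{gram}
\lambda_{\min}(\Gamma)\geq c\,w_{\min}\,e^{-D_0\omega^2}\Bigl(\frac{\Lambda}{q\omega}\Bigr)^p .
\end{equation}
Here $w_{\min}$ is a lower bound for $w_i$, and $\Lambda$ is the minimum of $\int_I|\sum_{a=0}^Lv_ae^{\mathrm ia\phi}|^2d\phi$ over unit vectors $v$ and intervals $I$ of length $cq\omega$. Each node has a Poisson number of neighbors with mean at least $cd$. Let $\epsilon>0$ be a small constant.

{\it Case $d\geq\log n$.} Take $\omega^2=\epsilon\log n/d$ and $q=\lceil C_3/\omega\rceil$, with $C_3$ so large that $I$ has length at least $2\pi$. Then $\Lambda\geq2\pi$ by Parseval's identity. Take $L=\lfloor c_3d/q\rfloor\asymp\sqrt\epsilon\,R$, with $c_3$ so small that $D_0$ is at most half of every Poisson mean. Then $w_{\min}\geq1/2$ and $e^{-D_0\omega^2}\geq n^{-C\epsilon}$.

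{\it Case $d<\log n$.} Take $q=\omega=1$ and $L=\lfloor\epsilon R\rfloor$. Lagrange interpolation at $L+1$ equally spaced points of $I$ bounds the supremum of the trigonometric polynomial by $C^L$ times its largest value at these points. Averaging over shifts of the points gives $\Lambda\geq e^{-CL}$. A Poisson variable with mean $m$ is at least $D_0$ with probability at least $(\min(m,D_0)/(eD_0))^{D_0}$. Since $D_0\leq C\epsilon R\leq C\log n$, this gives
\[
w_{\min}\geq\exp\{-C\epsilon R\log(e\log n/d)\}=n^{-C\epsilon}.
\]
Also $e^{-D_0}\Lambda^p\geq n^{-C\epsilon}$, because $R\leq\log n$.

In both cases \eqref{gram} is at least $cn^{-C\epsilon}$, with $C$ independent of $\epsilon$. This exceeds $n^{-1/8}$ for small $\epsilon$ and large $n$, which completes the proof. \qed

\end{document}
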